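# Every 4-Manifold is BLF with a Standard Fold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the monodromy of a broken Lefschetz fibration can be chosen independently of the 4-manifold. For each large $g$, every map from a closed oriented 4-manifold $X$ to $S^2$ is homotopic to a simplified broken Lefschetz fibration of genus $g$ whose Lefschetz twists multiply to an explicit mapping class. This class depends only on $g$ and on $\chi(X)+\sigma(X)$ modulo 4. If $b_2^+(X)>0$, there are also pencils of this kind with nonempty base locus. This strengthens the existence theorems of Akbulut–Karakurt, Baykur, Lekili, Williams and Baykur–Saeki.

## 1. Introduction

We begin with the definitions needed to state the theorem. Throughout, $X$ is a closed, connected, oriented, smooth 4-manifold.

A *broken Lefschetz fibration* (BLF) is a map $X\to S^2$ whose critical set consists of Lefschetz points, modelled on $(z,w)\mapsto zw$ in oriented charts, and circles of folds, modelled on $(t,x_1,x_2,x_3)\mapsto(t,x_1^2+x_2^2-x_3^2)$. A *broken Lefschetz pencil* (BLP) also has a nonempty finite set of base points, modelled on $(z,w)\mapsto z/w$. We call either one *simplified* if:

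- its fibers are connected and it has exactly one fold circle;
- it is injective on its critical set;
- all Lefschetz values lie on the side of the fold where the fibers have the higher genus $g$.

Let $\Sigma$ and $S$ be the fibers of genus $g$ and $g-1$. For a pencil we remove a small disc around each base point, and $t_\partial$ denotes the product of the boundary twists. For a fibration, $t_\partial=1$. Dehn twists are right-handed, and in a product the rightmost factor acts first.

The surface $\Sigma$ is obtained from $S$ by deleting two parametrized discs $p,q$, called the *feet*, and gluing their boundaries. The resulting curve $c$ is the vanishing cycle of the fold. A motion of the feet in $S$ that returns them to their places, possibly exchanged, defines a mapping class of $\Sigma$. We call it a *braid* of the feet. The Lefschetz vanishing cycles satisfy
$$t_{c_k}\cdots t_{c_1}=\beta\, t_\partial \tag{1}$$
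for such a braid $\beta$. We call $(c;c_1,\dots,c_k)$ a *Hurwitz system* and $\beta$ its *fold braid*. For $g\ge3$, every solution of (1) determines a simplified BLF or BLP [B2, BH].

**Definition 1.1.** Put both feet on a nonseparating oriented simple closed curve in $S$. The braid $\mu_1$ advances each foot along this curve to the position of the other.

Alternatively, put the feet on two disjoint oriented simple closed curves whose union does not separate $S$. The braid $\mu_2$ takes each foot once around its curve. In both cases the frames of the feet stay tangent to the curves.

These classes are unique up to conjugation. The class $\mu_1$ is a square root of a genus one bounding pair map. The class $\mu_2$ is a product of two positive and two negative twists on disjoint curves.

**Theorem 1.2.** *Let $\mu=\mu_1$ if $\chi(X)+\sigma(X)\equiv0 \pmod 4$, and let $\mu=\mu_2$ otherwise. For every homotopy class of maps $X\to S^2$ there is a constant $C$ such that, whenever*
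$$g+C\le m\le 2g-C,$$
*the class contains a simplified BLF of genus $g$ with*
$$t_{c_k}\cdots t_{c_1}=\mu\,t_c^{-m}.$$
*If $b_2^+(X)>0$, then for all $g,m$ in a range of the same form, $X$ also has a simplified BLP of genus $g$ with $t_{c_k}\cdots t_{c_1}=\mu\,t_c^{-m}t_\partial$. Its number of base points is positive and independent of $g$ and $m$.*

In particular, $m=\lfloor 3g/2\rfloor$ works for every $X$ once $g$ is large.

**Remark 1.3.** Auroux, Donaldson and Katzarkov constructed BLPs when $b_2^+>0$ [ADK], and Gay and Kirby constructed achiral BLFs on every $X$ [GK1]. The existence of BLFs on every $X$ is due to Baykur [B1], Lekili [L], and Akbulut and Karakurt [AK]. Simplified BLFs were introduced in [B2], and Williams found one in every homotopy class [W1]. Baykur and Saeki gave explicit algorithms producing simplified fibrations and pencils [BS].

In these results both sides of (1) depend on $X$, and $\beta$ is an uncontrolled element of a surface braid group. Theorem 1.2 fixes the right-hand side, as happens for Lefschetz fibrations and pencils without folds.

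**Remark 1.4.** Both $\mu_1$ and $\mu_2$ are needed, and in general neither foot can be kept still (Section 8). We do not know whether one can always take $m=0$. This is possible after blowing up, because adding a Lefschetz cycle equal to $c$ is a blow-up.

Our proof draws the fold braid on $S$ and removes its crossings by adding tubes. Making a curve embedded by adding handles is a familiar device, used for example in [ABKP]. The tubes come from Baykur's flip-and-slip move [B1], whose effect on vanishing cycles was studied by Hayano [H]. The difficulty is that each flip-and-slip changes the fold braid and usually adds crossings. Most of our work goes into finding stabilizations that add none.

We need four more notions before giving the proof.

*Pushes.* Let a disc $z$ lie on an oriented simple closed curve $\gamma$. Let $\gamma^R,\gamma^L$ be the right and left boundaries of an annular neighborhood of $\gamma$ containing $z$, which we call the *annulus* of $\gamma$. Pushing $z$ once along $\gamma$ with tangent frame gives
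$$\langle\gamma\rangle_z=t_{\gamma^R}t_{\gamma^L}^{-1}.$$
The twist $t_z$ about $\partial z$ is one counterclockwise turn of $z$. On $\Sigma$ we have $t_p=t_q=t_c$.

*Diagrams.* A braid can be represented by moving the discs, with pauses, along generically immersed oriented closed curves. Their union $\Gamma$ is a *diagram*, and the components of $S-\Gamma$ are its *faces*. We remember the timing, and we assume that a disc passes a crossing only while the other discs rest. A braid of the feet equals the motion with tangent frames times $t_c^n$, for an integer $n$ called the *framing*. Regular homotopies of the motion preserve $n$.

*Laps.* Let $u$ be a simple closed curve missing the discs, and let an arc, the *stick*, join a disc $z$ to $u$. Let $u'$ be $u$ pushed across $z$ along the stick. The *lap* $t_{u'}t_u^{-1}$ moves $z$ along the stick, once around $u$ keeping $u$ on its left, and back.

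Suppose we insert a lap in a diagram, with the stick leaving the diagram on its right side. The result is the band sum with $u$. The band sum has four extra right turns, so its framing is greater by one.

*Stocks.* A *stock* in a face $U$ is a set of cycles of the Hurwitz system that lie in $U$, miss $c$, and have connected complement in $U$. We require them to be pairwise disjoint, except for some mutually disjoint *pairs* whose two members meet once.

## 2. Proof of the Main Theorem

We give the proof here, using results established in Sections 3 to 7.

*Proof of Theorem 1.2.* The given homotopy class contains a simplified BLF [W1, BS]. If $b_2^+(X)>0$, then $X$ has a simplified BLP [BS, Corollary 6.6]. A birth and some flip-and-slips ensure that the fold is nonempty and the genus is at least 3. All the moves below preserve $X$, the homotopy class and the base points.

By Proposition 5.1 and Lemma 7.1, we can pass to a system of some genus $g_0$ with a special subsurface $\Theta\subset S$. Its fold braid has a diagram $\Gamma$ in which every face can be reached from $\Theta$ by crossing $\Gamma$ only from right to left. Let $n_0$ be the framing, $x$ the number of crossings, and $y$ the number of faces that miss $\Theta$.

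Choose $N>2x+y$. Proposition 6.1 gives a system of genus $g=g_0+N$ and framing $n_0-2N$. Its diagram is unchanged outside $\Theta$ and has no crossings inside. The faces that met $\Theta$ now form a single face $U$. This face contains a stock of $N-1$ cycles, including exactly $x$ pairs.

If some face other than $U$ remains, take a right-to-left path from $U$ to it. The first edge where this path leaves $U$ has $U$ on its right, so Lemma 7.2 merges the face on its left with $U$. After $y$ such moves there is only one face. Next, $x$ applications of Lemma 7.3 remove all crossings. Finally we apply Lemma 7.2 another $j$ times, for any $j$ with $0\le j\le N-1-2x-y$.

The diagram is now an embedded 1-manifold with connected complement. Hence the fold braid is conjugate to $\mu_it_c^{-m}$, where $i$ is the number of components and
$$m=2N-n_0-2x-y-j.$$
The numbers $g_0,n_0,x,y$ do not depend on $N$. For a suitable $C$ we therefore obtain all pairs $(g,m)$ with $g+C\le m\le2g-C$.

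It remains to determine $i$. The fold circle is untwisted exactly when the feet are not exchanged, that is, when $i=2$. The number of untwisted fold circles of a BLF is congruent to $1+b_1+b_2^+$ modulo 2 [BS]. This number is congruent to $(\chi+\sigma)/2$, which is unchanged by blowing up base points. Hence $\mu_i=\mu$. ∎

The fold braid determines the union of the lower side and the fold cobordism. Taking $m=\lfloor3g/2\rfloor$ gives the following.

**Corollary 2.1.** *For each $g\ge 3$ there are two compact 4-manifolds $C_g^1,C_g^2$ with this property. For every $X$ and every sufficiently large $g$, $X$ is the union of a genus $g$ Lefschetz fibration over the disc and one of $C_g^1,C_g^2$. The choice depends only on $\chi(X)+\sigma(X)$ modulo 4.*

## 3. Moves on Hurwitz Systems

Call two systems *equivalent* if a diffeomorphism of their total spaces makes the two maps homotopic. For pencils we blow up the base points and require the exceptional sections to be preserved. We use two known facts.

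**(A)** For $g\ge3$, Hurwitz systems modulo Hurwitz moves and conjugation correspond bijectively to isomorphism classes of simplified BLFs [BH, Theorem 1.1]. The proof rests on the simple connectivity of the identity components of $\mathrm{Diff}(\Sigma)$ and $\mathrm{Diff}(S)$, and of the space of curves isotopic to $c$. It therefore also applies to pencils. It also applies when some Lefschetz values lie on the lower side, if their cycles in $S$ are added to the data.

**(B)** The following changes are realized by homotopies, which can be kept away from the base points. See [BS, Section 3], [L], [GK2, Lemma 4.8] and [W2, Proposition 2.5].

- A Lefschetz value can be *pulled* to the lower side of a fold if the two vanishing cycles are disjoint.
- It can be *sunk* into the fold, creating a cusp, if the two cycles meet once.
- Two fold arcs with disjoint cycles can be pushed across each other through the higher region between them.
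- A swallowtail containing no other critical values can be *unflipped*.

Hurwitz moves bring any chosen cycles to the end of the system, unchanged and in their original order. We use this freely.

**Lemma 3.1.** *Suppose the last few cycles of a system miss $c$. Replace each by a curve that misses $c$ and is isotopic to it in $S$. The new system is equivalent to the old one.*

*Proof.* In both fibrations, pull these critical values to the lower side. The resulting fibrations have the same data, so they are isomorphic by (A). ∎

Now add to $S$ a tube $T$ with feet $p',q'$ and belt curve $c'$. This gives surfaces $S'$ and $\Sigma'$. Choose disjoint arcs $d^p$ from $p$ to $p'$ and $d^q$ from $q$ to $q'$. They close up to a curve $d\subset\Sigma'$ meeting each of $c,c'$ once, and we may twist $d$ about $c$ or $c'$ as we like. Put $s=t_ct_{c'}$ and define the *swap*
$$A=t_d\,t_{s(d)}=\Delta s^{-2},\qquad \Delta=(t_ds)^2 .$$

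The element $\Delta$ is the Garside element of the chain $c,d,c'$. It equals $\Delta_p\Delta_q$, where $\Delta_p$ and $\Delta_q$ are the counterclockwise half turns of the discs surrounding $p\cup d^p\cup p'$ and $q\cup d^q\cup q'$. Indeed, the two maps agree on the chain, and by the chain relation both square to $t_{\nu_p}t_{\nu_q}$, where $\nu_p,\nu_q$ bound those discs. In particular, $A$ exchanges $c$ and $c'$.

**Lemma 3.2.** *Isotope the cycles $c_i$ in $\Sigma$, in any way, to curves $\tilde c_i$ missing $p'\cup q'$. Let $\tilde P$ be the product of their twists in $\Sigma'$, and let $A,A'$ be swaps. Suppose that $A\tilde PA'$ is $t_\partial$ times a braid of $p,q$ in $S'$. Then this factorization, with fold cycle $c$, is equivalent to the original system.*

*Proof.* We undo a flip-and-slip. Let $A$ and $A'$ be the swaps along $d$ and $d'$. As the reference path to the fold moves past the last two critical values, the fold cycle changes as
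$$c\ \mapsto\ t_d^{-1}(c)=t_c(d)\ \mapsto\ c'.$$
As it moves past the first two, the fold cycle changes as
$$c\ \mapsto\ t_{s(d')}(c)=t_{c'}(d')\ \mapsto\ c'.$$
At each stage the fold cycle meets the Lefschetz cycle being passed exactly once. So all four points can be sunk. The fold image becomes a quadrilateral whose sides have cycles $c,\ t_c(d),\ c',\ t_{c'}(d')$.

The curves $\tilde c_i$ miss $c'$. Pull their critical values across the third side, where the cycles become the $c_i\subset\Sigma$. Next, push the first and third sides across each other, which is possible because $c\cap c'=\emptyset$. This leaves two swallowtails, which we unflip. The result is simplified and has Hurwitz system $(c;c_1,\dots,c_k)$. Apply (A). ∎

We call this move a *stabilization*. The next lemma computes the new fold braid.

**Lemma 3.3.** *Suppose $\tilde P=MG$, where $M$ is a motion of $p',q'$ in $\Sigma$, and $G$ is $t_\partial$ times a braid of $p,q$ in $S-(p'\cup q')$. For every swap $A$ there is a stabilization whose system ends with the two cycles of $A$ and has product $\lambda G$, where*
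$$\lambda=AMA\,t_c^{-2}t_{c'}^{2}$$
*is a braid of $p,q$ in $S'$.*

*Suppose further that $M=\langle\ell_1\rangle_{p'}\langle\ell_2\rangle_{q'}t_{c'}^{\,e}$, where $\ell_1,\ell_2$ have disjoint annuli in $S-(p\cup q)$. Assume that $d^p$ and $d^q$ meet these annuli only in final segments, running from $\ell_1^R$ to $p'$ and from $\ell_2^R$ to $q'$. Then*
$$\lambda=L_pL_q\,t_c^{\,e-4}, \tag{2}$$
*where $L_p$ and $L_q$ are the laps of $p$ around $\ell_1^R$ and of $q$ around $\ell_2^R$, with sticks $d^p$ and $d^q$.*

*Proof.* Take $A'=G^{-1}t_{c'}^{-2}At_{c'}^2G$. This is a swap, and $A\tilde PA'=\lambda G$. We have
$$\lambda=(AMA^{-1})\,(t_{\nu_p}t_{c'}^{-1})\,(t_{\nu_q}t_{c'}^{-1})\,t_c^{-6}.$$
Each factor is a braid of $p,q$ in $S'$. For the first factor this holds because $A$ exchanges the two tubes. So Lemma 3.2 applies.

For (2), let $\ell'$ be $\ell_1^R$ pushed across $p$ along $d^p$. The lantern relation on the sphere bounded by $\ell',\ell_1^L,\partial p,\partial p'$ reads
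$$t_{\ell_1^R}\,\Delta_p\,t_{\ell_1^R}\,\Delta_p=t_{\ell'}\,t_{\ell_1^L}\,t_p\,t_{p'}.$$
Thus $\Delta_p\langle\ell_1\rangle_{p'}\Delta_p=L_p\,s$, and similarly for $q$. Hence $AMA=L_pL_q\,s^{-2}t_c^e$, which gives (2). ∎

Consider two successive stabilizations, with tubes $T_1,T_2$ and swaps $A_1,A_2$ along $d_1,d_2$. Assume that their arcs are disjoint away from $p$ and $q$. The system ends with
$$A_2A_1=A_1\,(A_1^{-1}A_2A_1),$$
so after Hurwitz moves it contains the cycle $u=A_1^{-1}(d_2)$. We call $u$ the *link* of the two tubes. It misses $c$ and passes once through each of $T_1,T_2$.

The map $A_1^{-1}$ consists of clockwise half turns. So one arc of $u$ is the path that runs back along $d_1^p$ and then out along $d_2^p$, pushed off $p$ so that $p$ is on its left. The other arc is obtained in the same way at $q$. In particular:

$(*)$ *If $d_2^p$ starts out parallel to $d_1^p$ and on its left, then their common part is pulled tight and does not appear in the link. The same holds at $q$.*

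## 4. Marked Discs

To control a stabilization we must know the motion $M$ of the new feet. We therefore keep track of some discs from which feet can be cut.

A *marked system* has disjoint marked discs $r_i\subset S-(p\cup q)$ and cycles drawn in $\Sigma-\bigcup r_i$. We require their product to be $Bt_\partial$, where $B$ is a braid in $S$ of the feet and the marked discs that returns each $r_i$ to itself. Lemma 3.3 and its proof remain valid with marked discs, provided the arcs of the swap miss them. If $M$ does not move the marked discs, neither does $\lambda$.

Suppose a cycle $u$ misses $c$. Bring it to the end of the system and push it across $r_i$ along a stick. This multiplies $B$ on the left by a lap of $r_i$, and it does not change the underlying unmarked system.

A marked system is in *normal form* if $B=R\beta$, where $\beta$ is a braid of the feet in $S-\bigcup r_i$ and
$$R=\prod_i\langle\gamma_i\rangle_{r_i}t_{r_i}^{e_i}.$$
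Here the curves $\gamma_i$ have disjoint annuli missing the feet. We call $\gamma_i$ the *track* of $r_i$ and $e_i$ its *defect*. After forgetting the marked discs, $\beta$ is the fold braid. Its diagram may cross the tracks.

**Proposition 4.1.** *Every system of genus at least 3 is equivalent to a marked system in normal form with four marked discs. The defects can be taken to be $e_1=e_2=0$ and $e_3=e_4=1$, and the tracks to have connected complement.*

*Proof.* Choose a disc $r_0\subset S$ missing the cycles and the feet, and place $r_1,\dots,r_4,p',q'$ inside it. By the Birman exact sequence [FM], the product of the cycles is $MG$. Here $M$ is a motion of $r_0$ in $\Sigma$, and $G$ is $t_\partial$ times a braid of the feet in $S-r_0$. Stabilize as in Lemma 3.3. Since $AMA^{-1}$ is a motion in $S'$, we obtain a marked system.

Let $R$ be the braid of the marked discs obtained by forgetting the feet, and choose a diagram for it. We shall simplify this diagram, paying no attention to the motion of the feet.

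*Creating a cycle.* Let $J^p,J^q$ be disjoint arcs that miss the marked discs and have endpoints off the diagram. Conjugate so that $p$ and $q$ lie on these arcs, off the diagram. Stabilize twice, using the halves of $J^p$ and $J^q$ as the arcs of the swaps.

In each stabilization, choose $G$ to represent $Bt_\partial$, to avoid the new feet, and to move the marked discs along the given diagram. Then $M=\tilde PG^{-1}$ moves only the new feet, so the diagram of $R$ is unchanged. The link of the two tubes is a cycle that runs along $J^p$, through one tube, along $J^q$, and through the other.

*Removing crossings.* Let $I$ be an embedded segment of the path of $r_i$. Conjugate so that traversing $I$ is the last motion in $R$. Take $J^p$ parallel to $I$ and on its right, and take $J^q$ to be a short arc missing the diagram. Push the resulting cycle across $r_i$ along a short stick.

The added lap begins by running backwards along $J^p$. It therefore cancels $I$ and replaces it by a detour through the two tubes. This removes all crossings on $I$, creates none, and raises the framing of $r_i$ by one. Repeating the move, we make the diagram embedded.

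*Adjusting the defects.* Insert a small spiral of $|j|$ turns in the path of $r_i$, counterclockwise if $j>0$ and clockwise if $j<0$. This changes the framing by $-j$. All its crossings lie on the segment leaving its center, and we replace that segment by a detour as above. The path is again embedded, and its defect has changed by $1-j$. So any defect can be obtained.

Do this once for each $i$. Each track then passes through a tube used by no other track, so the tracks have connected complement. Finally, $R^{-1}B$ becomes trivial when the feet are forgotten, so it is a braid of the feet in $S-\bigcup r_i$. ∎

We next explain how to stabilize a system in normal form. Near a marked disc we always draw its track pointing south, so that its right side is the west. Replace the marked disc by two smaller discs $z,r$ inside it.

- If the defect is 0, put $z$ to the west of $r$. They move on parallel tracks of defect 0.
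- If the defect is 1, put $z$ to the south of $r$. The lantern relation rewrites the original motion as
$$\big(\langle\gamma'\rangle_z\,t_z\big)\big(\langle\gamma''\rangle_r\,t_r\big).$$
The annuli of $\gamma'$ and $\gamma''$ both have the original $\gamma^R$ as their right boundary, and each has the other disc on its left.

To see the second formula directly, let $r$ go around first, passing west of $z$. Then let $z$ go around, passing west of $r$. The two passes together supply the counterclockwise full twist of the pair.

Do this at two marked discs, of defects $e$ and $e'$, and use the two discs $z$ as the new feet. Choose disjoint arcs $d^p,d^q$ that enter their annuli from the west. Assume that the two laps in (2) miss the interiors of the annuli of the remaining marked discs. The laps then commute with the remaining part of $R$. By Lemma 3.3 the new system is again in normal form, with $\beta$ replaced by
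$$L_pL_q\,t_c^{\,e+e'-4}\,\beta. \tag{3}$$
We call such a stabilization a *step*.

If a marked disc of defect 1 is used in several steps, the laps all go around the same curve $\gamma^R$. The feet cut from it lie on a north–south segment inside the original disc, each north of the previous one. We take the arcs to these feet parallel, each on the left of the previous one. By $(*)$, the corresponding arc of a link is the short segment between consecutive feet.

## 5. Clearing the Tracks

A lap around a track creates a crossing wherever the diagram of $\beta$ crosses that track. We now produce two tracks that are each crossed just once.

**Proposition 5.1.** *Every system of genus at least 3 is equivalent to a marked system in normal form with two marked discs, both of defect 1. Moreover, there is a compact subsurface $\Theta\subset S$ with two components $\Theta_1,\Theta_2$ such that:*

1. *$\Theta$ contains $\partial S$ and has connected complement, and $\Theta_i$ contains the annulus of the track $\gamma_i$.*
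2. *$\beta$ has a diagram that meets $\Theta$ in two properly embedded arcs $\eta_i\subset\Theta_i$, which the feet traverse simultaneously. The arc $\eta_i$ crosses the annulus of $\gamma_i$ once, from left to right, away from $r_i$.*
3. *The motion $\beta$ ends just after the feet have crossed these annuli.*

*Proof.* Start with Proposition 4.1, and write $D_1,\dots,D_4$ for the original marked discs. Choose a diagram of $\beta$ that misses these discs and a collar of $\partial S$.

Since the tracks have connected complement, we can choose two disjoint trees of arcs in that complement. The first joins $p$ to the collars and to the right sides of the annuli of $\gamma_1,\gamma_3$. The second joins $q$ to the right sides of the annuli of $\gamma_2,\gamma_4$. All laps of $p$ below will lie near the first tree and its annuli and collars. All laps of $q$ will lie near the second tree and its annuli. Hence every lap of $p$ commutes with every lap of $q$.

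*The boundary.* Let $\delta$ be a component of $\partial S$. Put a new marked disc in its collar, which the cycles may be assumed to miss. The twist about the inner boundary of the collar is $t_\delta$ times a push of this disc. So the disc has a track of defect 0, with $\delta$ on its left.

Make a step using this whole disc as $p'$ and cutting $q'$ from $r_4$. The new tube joins the collar to $D_4$, and the laps stay outside both. Do this for every $\delta$.

*The first track.* Make two steps, with tubes $T_1,T_2$. Cut their feet $p_1,p_2$ from $r_1$, and their feet $q_1,q_2$ from $r_4$. Inside $D_1$, the discs $p_1,p_2,r_1$ lie in this order from west to east, on parallel tracks.

In the first step, let $d_1^p$ reach $p_1$ directly from the west. In the second, let $d_2^p$ run along the left of $d_1^p$ until it is northwest of $p_1$. It then turns north and goes once around, parallel to $\gamma_1$ but backwards, drifting east across the former annulus of $p_1$. It arrives at $p_2$ from the southwest. These arcs satisfy the requirements of a step. We now forget $r_4$.

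By $(*)$, the link $u$ of $T_1$ and $T_2$ consists of:

- an arc that leaves $p_1$ northwards, goes once backwards around $\gamma_1$, and reaches $p_2$ from the south;
- the short segment between $q_1$ and $q_2$ in $D_4$;
- the passages through the two tubes.

Push $u$ across $r_1$, using a stick that goes west from $r_1$, passes north of $p_2$, and meets $u$ just north of $p_1$. The added lap starts by running backwards around $\gamma_1$, and this cancels the old motion of $r_1$. What remains is the simple closed curve
$$r_1\to p_2\to q_2\to q_1\to p_1\to r_1,$$
whose last segment runs east, passing north of $p_2$. The stick left the old track on its right, so the defect has risen from 0 to 1. This curve is the new track of $r_1$. It lies in
$$\Theta_1=D_1\cup D_4\cup(\text{collars})\cup(\text{all tubes added so far in this proof}).$$

The old braid $\beta$ misses $\Theta_1$. So do all the laps added in (3), with one exception. The lap of $p$ in the last step runs south through $D_1$, between $p_1$ and $p_2$. Call this passage $\eta_1$. It crosses the new track once, on its last segment, from left to right.

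*The second track.* Repeat the two steps and the push across a marked disc, exchanging the roles of $p$ and $q$ and using $r_2,r_3$ in place of $r_1,r_4$. This gives $\Theta_2$, the union of $D_2$, $D_3$ and two tubes. It also gives a new track of defect 1 for $r_2$, and a passage $\eta_2$ of $q$. The new laps miss $\Theta_1$. The complement of $\Theta$ is the surface of Proposition 4.1 with four discs and the collars removed, so it is connected.

*The timing.* Up to a power of $t_c$, we now have $B=R\,w_pw_q\,\beta$, where $w_p$ and $w_q$ are the products of the laps of $p$ and $q$. They have disjoint supports. Write $w_p=w_p''w_p'$ and $w_q=w_q''w_q'$, cutting just after the crossings of the new annuli. The path $w_p''w_q''$ misses these annuli, so it commutes with $R$. Conjugating by it moves it to the beginning of the motion. The two passages can then be made simultaneous, which proves (2) and (3). ∎

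## 6. A Stock of Cycles

With the tracks of Proposition 5.1, we can stabilize any number of times without creating a crossing.

**Proposition 6.1.** *Take a system as in Proposition 5.1, with a diagram of framing $n_0$. Let $N>2x$, where $x\ge0$. There is an equivalent system whose genus is greater by $N$, with these properties:*

1. *Its diagram has framing $n_0-2N$, is unchanged outside $\Theta$, and has no crossings inside $\Theta$.*
2. *The faces that met $\Theta$ now form a single face $U$.*
3. *The face $U$ contains a stock of $N-1$ cycles, including exactly $x$ pairs.*

*Proof.* Make $N$ steps, with tubes $T_1,\dots,T_N$ whose feet are cut from $r_1$ and $r_2$. Use parallel arcs that run alongside the two annuli. By (3), the new fold braid is
$$(L_pL_q)^N\,t_c^{-2N}\,\beta.$$

At the end of $\beta$ each foot has just crossed its annulus from left to right. It now makes $N$ laps on the right of that annulus before continuing along $\eta_i$. Draw these laps as a spiral moving away from the annulus. The new arc is the image of $\eta_i$ under the $N$-th power of a Dehn twist, of the appropriate sign, about a curve parallel to $\gamma_i$. In particular it is embedded. The turns into and out of the spiral cancel, so the framing is $n_0-2N$.

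The arc $\eta_i$ does not separate $\Theta_i$, because $\gamma_i$ crosses it once. The same holds for the twisted arc. The new tubes join $\Theta_1$ to $\Theta_2$. This proves (1) and (2).

The system ends with the swaps $A_N\cdots A_1$. Put $\hat A_j=A_j^{-1}A_{j+1}A_j$. By $(*)$, this element is supported near $T_j$, $T_{j+1}$ and the short segments between their feet. It therefore commutes with $A_i$ for $i<j$. Repeated Hurwitz moves give
$$A_N\cdots A_1=A_1\hat A_1\cdots\hat A_{N-1}.$$
Thus all the links $u_j=A_j^{-1}(d_{j+1})$ occur in the system at the same time. They lie in the new tubes and the two original marked discs, so they lie in $U$.

Nonconsecutive links are disjoint, and $u_{j-1}$ can meet $u_j$ only in $T_j$. Twisting $d_{j+1}$ about $c$ does not affect (2), but it twists $u_j$ about the belt of $T_j$. Choosing these twists successively, we can make each pair of consecutive links meet either once or not at all, as we prefer. We arrange $x$ disjoint pairs and no other intersections.

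Finally, consider a nonempty mod 2 sum of links, and let $u_j$ be its term of largest index. The sum has odd intersection with the belt of $T_{j+1}$, which is a closed curve in $U$. Hence no such sum bounds, and the links have connected complement in $U$. ∎

## 7. Untangling the Diagram

The stock lies in one face, and a lap can be attached without a crossing only on the right side of the diagram. We first choose the diagram so that these restrictions cause no difficulty.

**Lemma 7.1.** *The diagram in Proposition 5.1 can be chosen so that every face is joined to $\Theta$ by a path which, starting from $\Theta$, crosses the diagram only from right to left.*

*Proof.* Write the closure $S_0$ of $S-\Theta$ as a disc with bands attached. Choose a vector field that points inward along $\partial S_0$ and radially toward the center in the middle of the disc. On each band, let it flow toward the core and along the core toward the disc, with one saddle. A generic point flows backwards to $\partial S_0$.

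Call a path *admissible* if the vector field crosses it from its right to its left. It suffices to represent the part of $\beta$ in $S_0$ by admissible paths, allowing pauses. The flow lines are then the required paths from $\Theta$.

The following paths are admissible: counterclockwise circles about the center, paths through a band in either direction that keep to the right of its core, and suitably tilted segments of flow lines in either direction. These pieces can be joined admissibly.

Place the two feet close together on a radius near the center. They can reach this configuration admissibly from their entry points on $\partial S_0$, and they can leave it admissibly for their exit points. So we only need to represent all braids based at this configuration.

Let both feet go once around the center while their small relative displacement rotates by any multiple of $\pi$. This is admissible, and it gives every power of the half twist. Next, let the inner foot rest while the outer foot goes through one band in either direction. Up to powers of the half twist, this gives the standard band generator or its inverse. These elements generate the two-point braid group of $S_0$ as a monoid. Any discrepancy in the frames is absorbed by the framing. ∎

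**Lemma 7.2.** *Let $u$ be an unpaired cycle of a stock in $U$, and suppose an edge of the diagram has $U$ on its right. There is an equivalent system whose diagram is a band sum of this edge with $u$. No crossing is created, and the framing rises by one. The face on the left of the edge merges with $U$, and the remaining cycles form a stock in the merged face.*

*Proof.* Join the right side of the edge to $u$ by an arc in the complement of the stock. Write $\beta=\beta_2\beta_1$, cutting when a foot reaches this arc, and let $L$ be the corresponding lap around $u$. The motion $\beta_2$ is supported away from $u$. Hence
$$\beta_2L\beta_1=t_{u'}t_u^{-1}\beta$$
for a curve $u'$ that misses $c$ and is isotopic to $u$ in $S$. Bring $u$ to the end of the system and replace it by $u'$. By Lemma 3.1, this gives an equivalent system with the required fold braid.

The interior of the band joins the face on the left of the edge to the far side of $u$. The arc connects two different boundary components of the complement of the stock in $U$, so cutting along it does not disconnect that complement. The assertions about faces and the stock follow. ∎

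**Lemma 7.3.** *Suppose the diagram has only one face and the stock contains a pair. Then any chosen crossing can be removed by passing to an equivalent system. The framing rises by two, there is still one face, and the remaining cycles form a stock.*

*Proof.* Let the branches $\alpha_1,\alpha_2$ cross at $o$, with $\alpha_1$ traversed first. Bring the pair $u,v$ to the end of the system, so that $\beta t_\partial=t_vt_uP'$. The curves $u_1=t_v(u)$ and $u_2=v$ meet at one point $o'$, inside a one-holed torus neighborhood of $u\cup v$. Orient them so that the intersection at $o'$ has the opposite sign to that at $o$.

At each of $o$ and $o'$, exactly one quadrant lies on the right of both curves. Join these two quadrants by an arc that misses the diagram, $u_1\cup u_2$, and the rest of the stock. Since the signs are opposite, the two edges of a thin strip along this arc join $\alpha_1$ to $u_1$ and $\alpha_2$ to $u_2$, always on their right sides. Use these edges as sticks for laps $L_1,L_2$.

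Write $\beta=\beta_3\beta_2\beta_1$, cutting at the two moments when the laps are to be inserted. The $\beta_i$ are supported away from the torus. So there are curves $u_i'$, missing $c$ and isotopic to $u_i$ in $S$, such that
$$\beta_3L_2\beta_2L_1\beta_1\,t_\partial
=(t_{u_2'}t_{u_2}^{-1})(t_{u_1'}t_{u_1}^{-1})\,t_vt_uP'
=t_{u_2'}\,t_{t_v^{-1}(u_1')}\,P'.$$
The curve $t_v^{-1}(u_1')$ is isotopic to $u$ in $S$. By Lemma 3.1, the new system is equivalent to the old one.

Its diagram is obtained by two band sums, so the framing has risen by two. There is one new crossing, at $o'$, and the strip is a bigon with corners $o$ and $o'$. Move the first branch across this bigon while the other foot rests. This regular homotopy removes both crossings.

All changes take place in a neighborhood of the torus, the strip and $o$. The strip connects different boundary components of the complement of the diagram and the stock, so that complement stays connected outside the neighborhood. Inside, the new diagram consists of two disjoint proper arcs, and every complementary region reaches the boundary. Hence there is still one face, and the remaining cycles form a stock. ∎

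## 8. Why the Braid Cannot Be Trivial

The parity argument in Section 2 shows that neither $\mu_1$ nor $\mu_2$ can serve for all 4-manifolds. We end by showing that the curves in Definition 1.1 must in general be nonseparating.

**Proposition 8.1.** *Consider a simplified BLF of genus $g\ge2$ whose fiber is zero in $H_2(X;\mathbb Q)$. No closed curve in a diagram of its fold braid is null-homologous in $S$. In particular, neither foot can be stationary.*

*Proof.* Let $Z$ be the fold circle and $F$ a higher genus fiber. In the union of the lower side and the fold cobordism, each closed curve of the diagram is homologous to $\pm Z$ or $\pm2Z$. If one such curve is null-homologous in $S$, then $Z$ bounds a rational chain in $X-F$.

Away from the critical set, the tangent planes to the fibers form an oriented plane bundle. Its Euler class is dual to a 2-chain whose boundary is a multiple of $Z$ and whose intersection with $F$ is $2-2g$. Closing up this chain in $X-F$ gives a rational homology class that meets $F$ nontrivially. This is a contradiction. ∎

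The proposition applies to every simplified BLF of genus at least 2 on a definite 4-manifold or on $S^4$.
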